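\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prop}{\mathsf{prop}}
\newcommand{\usw}{\mathsf{usw}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\eps}{\varepsilon}

\title{Class Fairness in Online Matching without an Integrality Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online class matching, items arrive one at a time and are matched irrevocably to agents who belong to known classes. Hosseini, Huang, Igarashi, and Shah gave a non-wasteful algorithm for \emph{divisible} items that achieves a $(1-1/e)$-approximation of class envy-freeness (CEF) and class proportionality (CPROP), with half of the optimal welfare. The published guarantees for \emph{indivisible} items are considerably weaker.

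We show that randomization removes the loss caused by indivisibility. For every $\alpha\le 1-1/e$, we give a non-wasteful randomized algorithm for indivisible items that is $\alpha$-CEF and $\alpha$-CPROP and has welfare ratio $1-W(\frac{\alpha}{1-\alpha})/(e\alpha)$, where $W$ is the Lambert function. At $\alpha=1-1/e$ this ratio exceeds $0.543$, and we prove that it is optimal among all $(1-1/e)$-CPROP algorithms. We also prove a lossless rounding theorem: for every number of classes, randomized algorithms for indivisible items achieve exactly the same pairs of CPROP and welfare guarantees as algorithms for divisible items.
\end{abstract}

\section{Introduction}

In classical online bipartite matching, it makes no difference whether items can be split. Water-filling obtains a $1-1/e$ fraction of the optimum with divisible items \citep{KP}, \textsc{Ranking} obtains the same fraction in expectation with indivisible items \citep{KVV}, and both bounds are tight. This paper asks whether the same holds when the matching must also be fair.

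\paragraph{Class fairness.} In the model of \citet{HHIS}, the agents are partitioned into classes, such as the communities served by a food bank. A class should not prefer the items of another class to its own (class envy-freeness, CEF), and it should do as well as under an equal division of all items (class proportionality, CPROP). Efficiency is measured by the utilitarian social welfare (USW), which is the size of the matching.

Their \textsc{Equal-Filling} algorithm for divisible items is non-wasteful, $(1-1/e)$-CEF, $(1-1/e)$-CPROP, and $1/2$-USW. For indivisible items, the best published ratios of non-wasteful algorithms are $1/2$ for CEF \citep{HJSSS} and $0.593$ for CPROP \citep{HHIS}. \citet{BS} recently obtained welfare above $1/2$ in both settings, at the cost of lower fairness ratios.

\paragraph{Impossibility of exact online rounding.} A natural plan is to compute a divisible matching and round it. A standard example (see \citealp{DJK,BNW}) shows that this loses value.

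\begin{example}\label{ex}
Item $o_1$ is liked by $a_1,a_2$, and item $o_2$ by $b_1,b_2$. Item $o_3$ is liked by one $a_i$ and one $b_j$. Splitting the first two items evenly lets a divisible matching use all three. For any randomized algorithm that matches $o_1$ and $o_2$ integrally, some pair $a_i,b_j$ is already matched with probability at least $1/4$. If this pair likes $o_3$, the expected welfare is at most $11/4$.
\end{example}

The example concerns a single input, so it leaves the following question open.

\begin{quote}\emph{Can randomized algorithms for indivisible items match the worst-case fairness and welfare guarantees of the best algorithms for divisible items?}\end{quote}

\subsection{Our Results}

We answer this question affirmatively. Let $W$ be the inverse of $x\mapsto xe^x$ on $[0,\infty)$, and define
\[
\rho(\alpha)=1-\frac{W\big(\alpha/(1-\alpha)\big)}{e\alpha}\qquad(0<\alpha\le 1-1/e).
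\]

\begin{itemize}
\item \textbf{Lossless rounding}: \textsc{Copy-and-Round} converts \emph{any} algorithm for divisible items into a randomized algorithm for indivisible items. It avoids Example~\ref{ex} by running the given algorithm on a harder input. As a result, the two settings have the same CPROP--USW trade-off, over the whole range and for each number of classes (Theorem~\ref{thm:round}).

\item \textbf{All guarantees at once}: \textsc{Ledger-Ranking} yields a non-wasteful algorithm for indivisible items that is $\alpha$-CEF, $\alpha$-CPROP, and $\rho(\alpha)$-USW (Theorem~\ref{thm:main}). At $\alpha=1-1/e$ it keeps both fairness ratios of \textsc{Equal-Filling}, raises the welfare ratio to $0.543$, and never splits an item. Table~\ref{tab} gives a comparison.

\item \textbf{Optimality}: No $(1-1/e)$-CPROP algorithm, randomized or not, has welfare ratio above $\rho(1-1/e)$ (Theorem~\ref{thm:end}). For small $\alpha$, the best welfare ratio under $\alpha$-CPROP is $1-1/e-\Theta(\alpha^3)$ (Proposition~\ref{prop:cubic}). To calibrate the CEF guarantee, we also verify that no deterministic algorithm for divisible items beats $\rho(\alpha)$ at any $\alpha$ (Theorem~\ref{thm:det}).
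\end{itemize}

The exact ratios are obtained as limits of explicit algorithms, and we make no claim about running time. We also do not determine the optimal CEF--USW trade-off among \emph{randomized} algorithms.

\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\toprule
CEF ratio $\alpha$ & $0.25$ & $0.5$ & $0.6$ & $1-1/e$\\
\midrule
Indivisible items \citep{BS} & $0.595$ & $0.500$ & -- & --\\
Divisible items \citep{BS} & $0.619$ & $0.565$ & $0.520$ & $0.500$\\
Indivisible items (Theorem~\ref{thm:main}) & $0.620$ & $0.582$ & $0.554$ & $0.543$\\
\bottomrule
\end{tabular}
\caption{Welfare ratios guaranteed together with $\alpha$-CEF, rounded down.}\label{tab}
\end{table}

\subsection{Related Work}

\paragraph{Fairness in online matching.} \citet{HHIS} asked whether CEF or CPROP can be combined with welfare above $1/2$, and whether randomized algorithms can combine CEF with efficiency. \citet{HJSSS} gave a non-wasteful randomized algorithm with all three ratios equal to $1/2$.

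The closest work is by \citet{BS}. For $\gamma\in[0,1]$, they obtain welfare $1-e^{\gamma-1}/(1+\gamma)$ together with $(1-e^{-\gamma})$-CEF for divisible items, or with $(\gamma/2)$-CEF for indivisible items. They also give the upper bound $1-e^{\alpha-1}/(1+\alpha)$ for non-wasteful $\alpha$-CEF algorithms. We borrow their plan of a fair stage followed by an efficient stage, both in the algorithm and in the hard instances. Our ledger builds on the family of bounds, one per water level, that \citet{HHIS} use to analyze \textsc{Equal-Filling}.

\paragraph{Online matching.} Random ranks and triangular instances go back to \citet{KVV}. Lemma~\ref{lem:remove} is the usual monotonicity property of \textsc{Ranking}, and our welfare proof follows the primal--dual analysis of \citet{DJK}. \citet{BNW} obtain lossless rounding by restricting the fractional algorithm, whereas we change its input. Lowering an acceptance probability to hit a prescribed marginal is a standard device, used for example by \citet{EFGT}.

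\paragraph{Fair division.} \textsc{Ledger-Ranking} hands out probability to the classes at equal rates, in the spirit of the simultaneous eating rule of \citet{BM}.

\section{Model}

We use the model of \citet{HHIS}. The agents $N$ are partitioned into known classes $N_1,\dots,N_k$. The set of items is $M$, and $(a,o)$ is an edge if agent $a$ likes item $o$.

\paragraph{Matching.} A matching is a nonnegative matrix $X=(x_{a,o})$ whose row and column sums are at most $1$. It is \emph{indivisible} if all entries are $0$ or $1$. The \emph{load} of $a$ is $t_a=\sum_o x_{a,o}$. The bundle of class $j$ is $Y_j=(\sum_{a\in N_j}x_{a,o})_{o\in M}$.

\paragraph{Class valuations.} The value $V_i$ of class $i$ is the total weight of $X$ on edges incident to $N_i$. For $y\in[0,1]^M$, let $V_i^*(y)$ be the size of a largest fractional matching along edges between $N_i$ and $M$ that uses at most $y_o$ of each item $o$. Put
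\[
\usw=\sum_iV_i,\qquad \opt=\max_X\usw(X),\qquad \prop_i=\max_X\min_jV_i^*(Y_j(X)),
\]
where $X$ ranges over all divisible matchings.

\subsection{Solution Concepts}

An online algorithm learns the edges of an item when it arrives and must assign the item at once. It does not know how many items will come, so its guarantees hold after every prefix. The input is fixed independently of the algorithm's random choices.

\begin{definition}
An algorithm is $\alpha$-CEF if $\E V_i\ge\alpha\,\E V_i^*(Y_j)$ for all $i,j$. It is $\alpha$-CPROP if $\E V_i\ge\alpha\,\prop_i$ for all $i$, and $\beta$-USW if $\E\,\usw\ge\beta\,\opt$. It is \emph{non-wasteful} (NW) if, in every outcome, each edge has a saturated agent or a fully assigned item.
\end{definition}

We assume that algorithms assign only along edges, since discarding other assignments hurts none of CEF, CPROP, and USW.

Suppose that $p_a,q_o\ge0$ and $p_a+q_o\ge1$ on every edge incident to $N_i$. Weak duality gives the first inequality below, and averaging it over $k$ bundles gives the second:
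\begin{equation}\label{eq:cover}
V_i^*(y)\le\sum_{a\in N_i}p_a+\sum_oq_oy_o,\qquad
\prop_i\le\sum_{a\in N_i}p_a+\frac1k\sum_oq_o .
\end{equation}

\subsection{The Trade-off Curve}

For $0<\alpha\le1-1/e$, write $\rho=\rho(\alpha)$ and
\[
c=1-\rho,\quad \gamma=\ln\tfrac1{1-\alpha},\quad \ell_0=1+\ln c,\quad
u(t)=(e^{t-1}-c)^+,\quad G(x)=(e^{-x}-e^{-\gamma})^+ .
\]
With $W=W(\frac\alpha{1-\alpha})$ we have $We^W=\alpha e^\gamma<\gamma e^\gamma$. Hence $0<W<\gamma\le1$ and $\ell_0=\gamma-W\in(0,\gamma)$.

Let $\nu$ be the probability measure on $[0,1]$ with $\nu([0,t])=e^{t-1}$ for $t\ge\ell_0$ and $\nu([0,\ell_0))=0$. Since $G(x)=\int_x^\gamma e^{-z}dz$ for $x\le\gamma$,
\begin{equation}\label{eq:nu}
u(t)=\int(t-x)^+\,d\nu(x),\qquad u(1)=\rho,\qquad
\int G\,d\nu=\int_{\ell_0}^{\gamma}e^{z-1}e^{-z}\,dz=c\alpha .
\end{equation}

\section{Rounding Algorithms for Divisible Items}

\subsection{Offers}

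Both of our algorithms have the following form. Each agent $a$ draws an independent random \emph{rank} $r_a$. For each item, the algorithm builds a finite list of \emph{offers}. The list depends on the input so far, but not on any random outcome.

An offer names an agent $a$ who likes the item, together with a function $q$. The offer is \emph{active} with probability $q(r_a)$, decided by a fresh coin that belongs to $a$. The item goes to the first active offer whose agent is unmatched, and we say that this offer \emph{succeeds}. If no offer succeeds, an algorithm \emph{with fallback} gives the item to an unmatched neighbor of smallest rank, breaking ties by index. An algorithm without fallback discards it.

The \emph{position} of an agent for an item is the index of its first active offer. Fallback positions come after all offers and are ordered by rank and then by index. Thus an agent's position depends only on its own rank and coins. Let $\pos(o)$ be the position of the winner of $o$, or $\infty$ if there is none.

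The \emph{run without $a$} uses the same lists, ranks, and coins, but ignores agent $a$. It is independent of the rank and coins of $a$. We denote its winning positions by $\pos^{-a}(o)$.

\begin{lemma}\label{lem:remove}
The real run and the run without $a$ agree for as long as $a$ is unmatched. Moreover, $\pos(o)\le\pos^{-a}(o)$ for every item $o$.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, we show inductively that every agent available in the run without $a$ is available in the real run. Given this inclusion, the real winner of the next item has a position that is no later. If that winner is available in the run without $a$, it wins there too. So the inclusion persists.
\end{proof}

The next lemma removes discretization errors.

\begin{lemma}\label{lem:limit}
Fix the agents and classes. Every sequence of non-wasteful randomized algorithms for indivisible items has a subsequence whose output distributions converge, on every input, to those of a single such algorithm.
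\end{lemma}
\begin{proof}
An algorithm is described by the probability of each finite sequence of decisions on each finite sequence of items. These are countably many numbers in $[0,1]$, so all of them converge along a diagonal subsequence. Summing over the last decision gives the probability for the shorter sequence, and this identity survives the limit. The limiting conditional probabilities therefore define an online algorithm. Wasteful decisions still have probability zero.
\end{proof}

\subsection{Algorithm \textsc{Copy-and-Round}}

Let $\mathcal A$ be a deterministic algorithm for divisible items, and let $L\ge2$. We run $\mathcal A$ on a virtual input in which each agent has $L$ copies, all in that agent's class. For $z\in[0,1)$, let $h_a(z)$ be the fraction of copies of $a$ whose load exceeds $z$. Ranks are uniform on $[0,1)$, and there is no fallback. We maintain the invariant
\begin{equation}\label{eq:inv}
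\Pr[a\text{ is matched}\mid r_a=z]=h_a(z).
\end{equation}

\begin{algo}[\textsc{Copy-and-Round}]
When $o$ arrives, let $R_a$ be the set of all copies of $a$, for each neighbor $a$ of $o$. For $s=1,\dots,L-1$:
\begin{enumerate}
\item Remove a least-loaded copy from each $R_a$, so that $|R_a|=L-s$.
\item Give $\mathcal A$ a virtual item $o_s$ that is liked by $\bigcup_aR_a$.
\item Record the allocation of $o_s$ one neighbor $a$ at a time. Let $\Delta(z)$ be the resulting increase in $h_a(z)$. Let $\pi(z)$ be the probability, given $r_a=z$, that $a$ is unmatched and no earlier offer for $o$ succeeds. Append an offer to $a$ with $q(z)=\Delta(z)/\pi(z)$, where $0/0=0$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:round}
Fix the number of classes $k$ and $\alpha,\beta\in[0,1]$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some deterministic algorithm for divisible items is $\alpha$-CPROP and $\beta$-USW.
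\item[(b)] Some non-wasteful randomized algorithm for indivisible items is $\alpha$-CPROP and $\beta$-USW.
\end{enumerate}
\end{theorem}
\begin{proof}
The expected allocation of a randomized algorithm is a deterministic online divisible matching with the same class values. So (b) implies (a). For the converse, apply \textsc{Copy-and-Round} to an algorithm $\mathcal A$ as in (a).

\paragraph{Feasibility.} We show that $\Delta(z)\le\pi(z)$. Each offer is then well defined and preserves \eqref{eq:inv}.

Suppose that $\Delta(z)>0$. Some copy in $R_a$ had load at most $z$ before $o_s$. We always removed least-loaded copies, and they have received nothing since, so all removed copies have load at most $z$. Writing $h_a(z)$ for the value before the update, we get
\[
h_a(z)+\Delta(z)\le|R_a|/L=1-s/L .
\]

Each earlier offer succeeds with probability $\int\Delta$, which is $1/L$ times the virtual mass it records. Hence some earlier offer for $o$ succeeds with probability at most $s/L$. By Lemma~\ref{lem:remove}, the same bound holds in the run without $a$.

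If $a$ is unmatched and $o$ has been taken, then $o$ has also been taken in the run without $a$. That run is independent of $r_a$. Therefore
\[
\pi(z)\ge1-h_a(z)-s/L\ge\Delta(z).
\]
Integrating \eqref{eq:inv} shows that $\E V_i$ equals $1/L$ times the virtual value of class $i$.

\paragraph{Benchmarks.} For a neighbor $a$ of $o$, let $a^{o,s}$ be the copy removed right after $o_s$, or the last remaining copy if $s=L-1$. These $L-1$ copies are distinct, and $a^{o,s}$ likes $o_s$. For a non-neighbor, choose any $L-1$ distinct copies.

Lift a matching $X$ by giving $x_{a,o}$ of $o_s$ to $a^{o,s}$, for every $s$. Each copy receives at most $\sum_ox_{a,o}\le1$. Edges lift to edges, and each $o_s$ is divided among the classes just as $o$ was.

Lifting an optimal matching shows that the virtual optimum is at least $(L-1)\opt$. Now lift the matching that defines $\prop_i$, together with the matchings that attain its values $V_i^*(Y_j)$. This shows that the virtual proportional share is at least $(L-1)\prop_i$. The rounded algorithm is thus $(1-1/L)\alpha$-CPROP and $(1-1/L)\beta$-USW.

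\paragraph{NW.} As in Proposition~2 of \citet{HHIS}, treat the rounded algorithm as advice. Follow it when it names an agent who is still unmatched, and otherwise use any unmatched neighbor. Every agent matched by the advice ends up matched, so no class loses value. Finally, let $L\to\infty$ and apply Lemma~\ref{lem:limit}.
\end{proof}

\section{Class Envy-Freeness for Indivisible Items}

The rounding above gives no upper bound on $V_i^*(Y_j)$, because the virtual input may understate the value of another class's bundle. We therefore give a direct algorithm for CEF.

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1-1/e]$, there is a randomized algorithm for indivisible items that satisfies non-wastefulness, $\alpha$-CEF, $\alpha$-CPROP, and $\rho(\alpha)$-USW.
\end{theorem}

Ranks are now uniform on $\{1,\dots,L\}$, and the algorithm has a fallback. Offers secure fairness, and the fallback secures welfare. An offer to a high-rank agent costs welfare, so each class keeps a ledger that tells it when to stop asking for such offers.

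\subsection{The Ledger}

Let $g=\lfloor\gamma L\rfloor\ge1$ and $\lambda=L/(L+1)$. For $1\le z\le g$, put
\[
w_z=\lambda^{g+1-z}/L,\qquad P_z=\sum_{z'=z}^gw_{z'}=1-\lambda^{g+1-z}.
\]
Then $Lw_z+P_z=1$, and $\alpha_L:=P_1$ tends to $\alpha$ as $L\to\infty$.

A \emph{ledger} is a vector $K(1),\dots,K(g)$, initially zero. Each entry will be the expected size of a vertex cover that bounds the class's value for other bundles. Define
\[
J(x)=\sum_{z=x}^gw_zK(z),\qquad \sigma(\theta)=P_{\theta+1}K(\theta)-J(\theta+1)\quad(1\le\theta<g).
\]
Two operations are allowed.
\begin{itemize}
\item A \emph{deposit} of $\mu\ge0$ at rank $r$ adds $L\mu$ to $K(r)$ and adds $\mu$ to every $K(z)$ with $z\ge r$. It is allowed if $\mu\le\sigma(\theta)$ for all $\theta<r$.
\item A \emph{reset} at $\theta$ replaces $K(z)$ by $K(\theta)$ for all $z>\theta$. It is allowed if $\sigma(\theta)=0$.
\end{itemize}
In words, once cover $\theta$ costs the same as the weighted average of the higher covers, it may replace all of them.

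\begin{lemma}\label{lem:ledger}
Let $T$ be the total amount deposited, and let $H(x)$ be the amount deposited at ranks at least $x$. At all times, $\sigma\ge0$, $J(1)=T$, and
\[
H(x)\le T\,(\lambda^{x-1}-\lambda^g)/\alpha_L\qquad(1\le x\le g).
\]
\end{lemma}
\begin{proof}
A deposit at $r$ raises $J(x)$ by $\mu$ if $x\le r$, and by $\mu P_x$ if $x>r$. It lowers $\sigma(\theta)$ by $\mu$ for $\theta<r$ and lowers no other $\sigma(\theta)$. So it preserves $\sigma\ge0$.

The condition $\sigma\ge0$ says that $J(x)/P_x$ is nonincreasing in $x$. For $x>\theta$, a reset at $\theta$ changes $J(x)$ to
\[
P_xK(\theta)=P_xJ(\theta+1)/P_{\theta+1}.
\]
Hence it lowers no $J(x)$, and it leaves $J(x)$ unchanged for $x\le\theta+1$. It leaves $\sigma$ unchanged below $\theta$ and makes it zero from $\theta$ on.

It follows that $J(1)=T$ and
\[
H(x)+P_x\,(T-H(x))\le J(x)\le P_xT/\alpha_L .
\]
Thus $H(x)\le TP_x(1-\alpha_L)/(\alpha_L(1-P_x))$, which is the stated bound.
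\end{proof}

\subsection{Algorithm \textsc{Ledger-Ranking}}

Each class $i$ has a ledger $K_i$. For each agent $a$ and each $z\le g$, we also maintain an event $C_{a,z}$, initially empty, that is determined by the run without $a$. This is the event that $a$ belongs to cover $z$.

The algorithm uses these events only to compute probabilities. Letting an offer depend on whether $C_{a,z}$ occurred could break Lemma~\ref{lem:remove}. We use instead an independent coin that produces the same success probability.

\begin{algo}[\textsc{Ledger-Ranking}]
When $o$ arrives, give each class $i$ a queue of all pairs $(a,z)$ such that $a\in N_i$ likes $o$ and $z\le g$, in increasing order of $z$. Set $m_i=0$. While some queue is nonempty:
\begin{enumerate}
\item Among the classes with a nonempty queue, choose a class $i$ with smallest $m_i$. Remove its next pair $(a,z)$.
\item Let $B_{a,z}$ be the event that no earlier offer for $o$ succeeds in the run without $a$. Put
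\[
\mu=\Pr[B_{a,z}\setminus C_{a,z}]/L,\qquad \mu'=\min\{\mu,\sigma_i(1),\dots,\sigma_i(z-1)\}.
\]
\item Append an offer to $a$ that can be active only when $r_a=z$. Choose its activation probability so that it succeeds with probability exactly $\mu'$. Deposit $\mu'$ at rank $z$ in $K_i$, and add $\mu'$ to $m_i$.
\item If $\mu'=\mu$, replace $C_{a,z}$ by $C_{a,z}\cup B_{a,z}$, and call the pair \emph{complete}.
\item Otherwise, some $\theta<z$ now has $\sigma_i(\theta)=0$. Reset $K_i$ at $\theta$, replace $C_{b,z'}$ by $C_{b,\theta}$ for all $b\in N_i$ and $z'>\theta$, and empty the queue of class $i$.
\end{enumerate}
Then assign $o$ according to the list of offers, with fallback.
\end{algo}

When a class resets at $\theta$, all its pairs of rank at most $\theta$ for the current item are complete. When it does not reset, all its pairs are complete.

\begin{lemma}\label{lem:feasible}
The activation probability in step 3 exists.
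\end{lemma}
\begin{proof}
For a fixed item we have $B_{a,z}\subseteq B_{a,z-1}$. By induction, $C_{a,z}\subseteq C_{a,z-1}$ at all times, so each event only grows. We maintain the following statement between arrivals:
\[
(*)\qquad\text{if $r_a=z\le g$ and $a$ is matched, then $C_{a,z}$ occurs.}
\]

When $(a,z)$ is processed, $C_{a,z}$ has not yet changed during this item. Suppose that $r_a=z$ and that $B_{a,z}\setminus C_{a,z}$ occurs. By $(*)$, agent $a$ is unmatched when $o$ arrives, and it has no earlier active offer for $o$. By Lemma~\ref{lem:remove}, no earlier offer succeeds.

The event $B_{a,z}\setminus C_{a,z}$ is independent of $r_a$. So activation probability $1$ gives success probability at least $\mu$, and we can scale this down to $\mu'$.

It remains to restore $(*)$. Suppose that $r_a=z\le g$ and $a$ wins $o$. Let $z'=\theta$ if its class resets at some $\theta<z$ during this item, and let $z'=z$ otherwise. The pair $(a,z')$ is complete, and its offer comes no later than the position of $a$. Hence $B_{a,z'}$ occurs. After the item, $C_{a,z}\supseteq B_{a,z'}$.
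\end{proof}

Let $m_j(o,\kappa)$ be the probability that class $j$ wins $o$ through one of the first $\kappa$ offers.

\begin{lemma}\label{lem:covers}
Fix a class $i$ and $z\le g$. After any number of items, there are deterministic indices $\kappa_z(o)\ge0$ such that:
\begin{enumerate}
\item[(i)] for every edge $(a,o)$ with $a\in N_i$, in every outcome, $C_{a,z}$ occurs or $\pos(o)\le\kappa_z(o)$;
\item[(ii)] $K_i(z)=\sum_{a\in N_i}\Pr[C_{a,z}]+\sum_om_i(o,\kappa_z(o))$;
\item[(iii)] $m_j(o,\kappa_z(o))\le m_i(o,\kappa_z(o))+1/L$ for every class $j$ and item $o$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\kappa_z(o)=0$ if no agent in $N_i$ likes $o$. Otherwise, once the class completes its pairs of rank $z$ for $o$, let $\kappa_z(o)$ be the index of the last of these offers. At a reset at $\theta$, set $\kappa_z(o')=\kappa_\theta(o')$ for all $z>\theta$ and all items $o'$ so far, including the current one. A reset copies all the data for $\theta$ to $z$. So it suffices to check a value of $z$ that is not overwritten during the current item.

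For (i), suppose that $\pos(o)>\kappa_z(o)$. Then $\pos^{-a}(o)>\kappa_z(o)$ by Lemma~\ref{lem:remove}. So $B_{a,z}$ occurs, and it was added to $C_{a,z}$. Earlier edges remain covered because the events only grow.

For (ii), the term $L\mu$ of a deposit at rank $z$ is exactly the increase in $\Pr[C_{a,z}]$. The deposits at ranks at most $z$ sum to $m_i(o,\kappa_z(o))$.

For (iii), take $j\ne i$ and consider its last offer before index $\kappa_z(o)$, if there is one. The queue of $i$ was nonempty at that point, so $m_j\le m_i$ just before that offer. The offer added at most $1/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that \textsc{Ledger-Ranking} has each property up to an error that vanishes as $L\to\infty$ on every fixed input. Lemma~\ref{lem:limit} then gives the theorem.

\paragraph{NW.} The fallback matches every item that has an unmatched neighbor.

\paragraph{CEF.} Deposits are probabilities of successful offers. So Lemma~\ref{lem:ledger} gives
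\begin{equation}\label{eq:value}
\E V_i\ge\sum_{z=1}^gw_zK_i(z)\ge\alpha_L\min_zK_i(z).
\end{equation}
Fix $z$ and a class $j$. In each outcome, apply \eqref{eq:cover} to the cover in Lemma~\ref{lem:covers}(i). Taking expectations and using parts (ii) and (iii),
\[
\E V_i^*(Y_j)\le\sum_{a\in N_i}\Pr[C_{a,z}]+\sum_om_j(o,\kappa_z(o))\le K_i(z)+|M|/L .
\]
With \eqref{eq:value}, this yields $\E V_i\ge\alpha_L(\E V_i^*(Y_j)-|M|/L)$.

\paragraph{CPROP.} Take $p_a=\Pr[C_{a,z}]$ and $q_o=\Pr[\pos(o)\le\kappa_z(o)]$. By (i), these satisfy $p_a+q_o\ge1$ on the edges of class $i$. By (iii), $q_o\le k\,(m_i(o,\kappa_z(o))+1/L)$. So \eqref{eq:cover} gives $\prop_i\le K_i(z)+|M|/L$ for every $z$. We conclude by \eqref{eq:value}.

\paragraph{USW.} Let $D_r$ and $Q_r$ be the expected numbers of agents of rank $r$ matched by offers and by the fallback, respectively. Put $D=\sum_rD_r$.

Fix $z\le L$. Give agent $a$ the weight $\Pr[a\text{ is matched}\mid r_a=z]$. Give item $o$ the probability that it is matched by an offer, or by the fallback to a rank at most $z$.

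These weights form a fractional vertex cover. Indeed, suppose that a neighbor $a$ of $o$ has rank $z$ and stays unmatched. Then $o$ is matched in one of these two ways in the run without $a$. By Lemma~\ref{lem:remove}, this event has probability at most the weight of $o$. Hence
\[
\opt\le L(D_z+Q_z)+D+\sum_{r\le z}Q_r .
\]
Multiply by $\omega_z=u(\frac zL)-u(\frac{z-1}L)$ and sum over $z$:
\begin{equation}\label{eq:usw}
\rho\,\opt\le\sum_rD_r\,(L\omega_r+\rho)+\sum_rQ_r\,\big(L\omega_r+\rho-u(\tfrac{r-1}L)\big).
\end{equation}
We have
\[
L\omega_r\le\nu([0,\tfrac rL])\le c+u(\tfrac rL)\le c+u(\tfrac{r-1}L)+\tfrac1L .
\]
So the coefficient of $Q_r$ is at most $1+1/L$. For the offers, sum Lemma~\ref{lem:ledger} over the classes:
\[
\sum_rD_rL\omega_r\le\int\sum_{r\ge xL}D_r\,d\nu(x)
\le\frac D{\alpha_L}\int\big(\lambda^{\lceil xL\rceil-1}-\lambda^g\big)^+d\nu(x).
\]
The last integrand converges uniformly to $G$. By \eqref{eq:nu}, the right side is $(c+o(1))D$. Since $c+\rho=1$, inequality \eqref{eq:usw} gives $\rho\,\opt\le(1+o(1))\,\E\,\usw$.
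\end{proof}

\section{Impossibility Results}

Taking expectations preserves CPROP and USW. So it suffices to prove upper bounds for these two notions against deterministic algorithms for divisible items. All our hard inputs end with the following continuation.

\begin{lemma}\label{lem:sweep}
Consider a deterministic algorithm with current loads $t_a$, a set $S$ of agents, and $\eps>0$. There are $|S|$ further items, perfectly matchable to $S$, from which the algorithm gains at most
\[
\sum_{a\in S}(1-e^{t_a-1})+\eps|S|+\lceil1/\eps\rceil .
\]
\end{lemma}
\begin{proof}
Divide $S$ into at most $\lceil1/\eps\rceil$ groups, each with loads in an interval $[\ell,\ell+\eps]$. Treat the groups in turn. Order a group of size $s$ at random, and let its $q$-th item be liked by the agents in places $q,\dots,s$.

By symmetry, this item gives each of them at most $1/(s-q+1)$ in expectation. The agent in place $r$ thus gains at most $\min\{1-\ell,-\ln(1-r/s)\}$ in expectation. The sum over $r$ is at most
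\[
1+s\int_0^1\min\{1-\ell,-\ln(1-y)\}\,dy=1+s(1-e^{\ell-1}).
\]
Fix an order that attains this bound, and use $1-e^{\ell-1}\le1-e^{t_a-1}+\eps$.
\end{proof}

\begin{lemma}\label{lem:close}
Let $0<\eps<\alpha\le1-1/e$, and let $Z$ be a set of at least $2/\eps^2$ agents. Suppose that at some point:
\begin{enumerate}
\item[(i)] all items so far can be matched to agents outside $Z$;
\item[(ii)] the algorithm's welfare is at most $(\alpha+\eps)|Z|$;
\item[(iii)] $\sum_{a\in Z}(t_a-x)^+\ge(G(x)-\eps)|Z|$ for all $x\in[0,1]$.
\end{enumerate}
Then the algorithm's welfare ratio is at most $\rho(\alpha)+4\eps/(\alpha-\eps)$.
\end{lemma}
\begin{proof}
Let $A$ be the current welfare. Apply Lemma~\ref{lem:sweep} to $S=\{a\in Z:t_a>\ell_0\}$. Then $\opt\ge A+|S|$ by (i), and $1-e^{t_a-1}=\rho-u(t_a)$ for $a\in S$. By (iii) and \eqref{eq:nu}, $\sum_{a\in Z}u(t_a)\ge(c\alpha-\eps)|Z|$. Therefore
\[
\usw-\rho\,\opt\le cA-\sum_{a\in Z}u(t_a)+\eps|Z|+\lceil1/\eps\rceil\le4\eps|Z| .
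\]
Finally, (iii) at $x=0$ gives $\opt\ge(\alpha-\eps)|Z|$.
\end{proof}

No algorithm has a CPROP ratio above $1-1/e$, even with one class \citep{HHIS}. The next theorem shows that, at this ratio, the welfare in Theorem~\ref{thm:main} cannot be improved either.

\begin{theorem}\label{thm:end}
No $(1-1/e)$-CPROP algorithm, deterministic or randomized, for divisible or indivisible items, is $\beta$-USW for any $\beta>\rho(1-1/e)=0.5435\ldots$
\end{theorem}
\begin{proof}
Let $\alpha=1-1/e$, $k=n+1$, and $\tau=\lfloor\alpha n\rfloor$. There are $n$ small classes with $n$ agents each, and $Z$ is their union. One large class has $kn$ agents, who like all items of the rounds below.

There are $\tau$ rounds. In each, $k$ items arrive that are liked by all remaining agents of $Z$. Then a least-loaded remaining agent is removed from each small class. Let $y_q$ be the average amount that a small class receives in round $q$, and put $\delta_q=1+1/n-y_q\in[0,2]$.

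\paragraph{Loads.} After round $s$, the remaining agents have average load at least $\sum_{q\le s}y_q/(n-q+1)$. So the agents removed by then hold, on average per class, at most $\sum_{q\le s}y_q\frac{s-q+1}{n-q+1}$.

For $x\in[0,1]$, take $s=\lfloor n(1-e^{-x})\rfloor$. Then $\sum_{q\le s}1/(n-q+1)\ge x-2e/n$, and hence
\begin{align}
\frac1n\sum_{a\in Z}\min\{t_a,x\}&\le\sum_{q\le s}y_q\frac{s-q+1}{n-q+1}+(n-s)x\notag\\
&\le n(1-e^{-x})+7-\frac1n\sum_{q\le s}\delta_q(s-q+1).\label{eq:loads}
\end{align}

\paragraph{CPROP.} The input could continue with $n-\tau$ more rounds in which no agent is removed. Every small class would then have proportional share $n$. Bound \eqref{eq:loads} with $x=1$ would still apply to their average value.

So CPROP forces $\sum_{q\le\tau}\delta_q(\tau-q+1)\le7n$. Treating the last $\sqrt n$ rounds separately gives $\sum_{q\le\tau}\delta_q\le9\sqrt n$. Thus, after round $\tau$, the small classes hold at least $\alpha n-O(\sqrt n)$ on average.

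\paragraph{USW.} Stop after round $\tau$. Subtracting \eqref{eq:loads} from the total load gives condition (iii) of Lemma~\ref{lem:close} with $\eps=O(n^{-1/2})$. Only $\tau k$ items have arrived, and the large class can take all of them, so (i) and (ii) hold too. Let $n\to\infty$.
\end{proof}

We can also locate the other end of the curve that the two settings share by Theorem~\ref{thm:round}. In particular, no positive CPROP ratio is compatible with welfare $1-1/e$.

\begin{proposition}\label{prop:cubic}
As $\alpha\to0$, the best welfare ratio of an $\alpha$-CPROP algorithm is $1-1/e-\Theta(\alpha^3)$, for both divisible and indivisible items.
\end{proposition}

For CEF, taking expectations does not preserve the guarantee, since $V_i^*$ is concave. The following bound for deterministic algorithms shows that Theorem~\ref{thm:main} loses nothing relative to them.

\begin{theorem}\label{thm:det}
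A deterministic $\alpha$-CEF algorithm for divisible items has welfare ratio at most $\rho(\alpha)$ if $0<\alpha\le1-1/e$, and welfare ratio $0$ if $\alpha>1-1/e$.
\end{theorem}

Both proofs are in the appendix. The upper bounds in this section are worst-case over the number of classes.

\section{Discussion}

Every pair of CEF and USW guarantees, and every pair of CPROP and USW guarantees, that a deterministic algorithm attains by splitting items can be attained by randomizing instead (provided that the welfare guarantee is positive).

Three questions remain. Can a randomized algorithm exploit the concavity of $V_i^*$ to beat $\rho(\alpha)$, or to be non-wasteful and better than $(1-1/e)$-CEF? What is the CPROP--USW curve between its two ends? By Theorem~\ref{thm:round}, this is now purely a question about divisible items. Finally, can the probabilities used by our algorithms be estimated well enough to obtain nearly the same ratios in polynomial time?

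\appendix
\section{Omitted Material from Section 5}

\subsection{Proof of Proposition~\ref{prop:cubic}}

By Theorem~\ref{thm:round}, we may work with divisible items.

\paragraph{Algorithm.} Let $\theta=2\alpha<1$. Each class first water-fills $\theta/k$ of the item among its agents who like it, stopping early if they all have load at least $\theta$. The rest of the item is water-filled among all its neighbors.

\paragraph{CPROP.} Let $f(z)$ count the agents of class $i$ with final load above $z$. For $z<\theta$, each item liked by another agent of the class gave the class $\theta/k$ at loads at most $z$. So \eqref{eq:cover} gives $\prop_i\le f(z)+\frac1\theta\int_0^zf$. Multiplying by $e^{z/\theta-1}$ and integrating over $[0,\theta]$ yields
\[
V_i\ge\int_0^\theta f\ge\theta(1-1/e)\,\prop_i\ge\alpha\,\prop_i .
\]

\paragraph{USW.} Define a convex function $U$ by $U(0)=0$, with $U'(t)=e^{\theta-1+(t-\theta)/(1-\theta)}$ for $t\le\theta$ and $U'(t)=e^{t-1}$ for $t\ge\theta$. Differentiation shows that
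\[
\theta\,U'(\max\{m,\theta\})+(1-\theta)\,U'(m)-U(m)
\]
equals a constant $c'$ for all $m\in[0,1]$. Taking $m=1$ gives $U(1)=1-c'$. Taking $m=0$ gives
\[
ec'=\theta e^\theta+(1-\theta)e^{-\theta^2/(1-\theta)}=1+O(\theta^3).
\]

Let $m_o$ be the smallest load of a neighbor of $o$ right after $o$ is processed, or $1$ if it has no neighbor. Give agent $a$ the weight $U(t_a)$ and item $o$ the weight $U(1)-U(m_o)$. Every edge has total weight at least $U(1)$.

If $m_o<1$, the item is fully assigned and raises the agents' weights by at most $c'+U(m_o)$. If $m_o=1$, its own weight is zero, and $U'\le1$. In both cases the weight created is at most the mass assigned. Hence $\usw\ge(1-c')\,\opt$.

\paragraph{Upper bound.} Take $n$ singleton classes and one class of $k+B$ agents, where $k=n+1$ and $B=\lceil4k/\alpha\rceil$. Present $k$ items, each liked by all singletons and all remaining agents of the large class. After each item, remove a least-loaded agent from the large class.

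Each singleton has proportional share $1$, so the average load $A$ of the singletons is at least $\alpha$. Let $d\ge An$ be the mass not given to the large class. Its $B$ remaining agents have average load
\[
m\ge\ln(1+k/B)-(d+1)/B,\qquad\text{so}\qquad Be^m\ge k+B-(1+k/B)(d+1).
\]
Apply Lemma~\ref{lem:sweep} to these agents and the singletons, with $\eps=n^{-1/2}$. Then $\opt=k+n+B$. By convexity,
\begin{align*}
\usw&\le k-d+An+n(1-e^{A-1})+B(1-e^{m-1})+o(n)\\
&\le(1-1/e)\,\opt-\frac ne\big(e^A-1-A-Ak/B\big)+o(n).
\end{align*}
The second line uses $d\ge An$ and $1+k/B<e$. The last bracket is at least $A^2/2-A\alpha/4\ge\alpha^2/4$, and $\opt\le6n/\alpha+o(n)$. So the welfare ratio is at most $1-1/e-\alpha^3/(24e)$. \qed

\subsection{Proof of Theorem~\ref{thm:det}}

We may assume that $\alpha\le2/3$. Fix a small $\eps>0$, then a large $n$, and then a much larger $p$. Put
\[
\tau=\lfloor\alpha n\rfloor,\qquad d=\lceil6n/\eps\rceil,\qquad \Lambda=\lceil3pn/\eps\rceil .
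\]

\paragraph{Construction.} There are $p$ left classes and $p$ right classes. Each has $n$ \emph{core} agents and $\Lambda$ \emph{spare} agents. A perfect matching $\pi$ between the two sides, chosen below, gives each class $i$ a partner $\pi(i)$.

Let $T_i$ be the total load of the core agents of class $i$. The class is \emph{live} while $T_i<\tau$. It has a set $R_i$ of remaining core agents, initially all of them. Say that $j$ \emph{covers} $i$ if the current bundle $Y_j$ can saturate all removed core agents of $i$.

The input comes in periods. At the start of a period, stop if fewer than $\eps p$ classes are live. Otherwise, choose a \emph{sink} class $j$ and $d$ other classes, called \emph{guards}. Guards must be live, be covered by $j$, and never have been a sink. Take the lexicographically first choice. If none exists, the construction is \emph{stuck}.

Each item of the period is liked by the spare agents of $j$ and by $R_i$ for every live $i$. An item that raises $\lfloor T_i\rfloor$ is a \emph{milestone} of $i$. After a milestone, if $i$ is still live, read $\lfloor T_{\pi(i)}\rfloor$ and remove least-loaded agents until $|R_i|=n-\lfloor T_{\pi(i)}\rfloor$. The period ends once every guard has had a milestone in it. We also stop when $\Lambda$ items have arrived in total. All these items can be matched to spare agents.

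\paragraph{Spare agents receive little.} There are at most $2pn$ milestones, and so at most $2pn/d+1\le\eps p/2$ periods.

Just before the last item of a period, some guard $i$ has had no milestone in it. Suppose that the sink $j$ had received $n$ units during the period by then. These could saturate $R_i$, and its earlier bundle could saturate the removed agents of $i$. Then $V_i^*(Y_j)=n$ while $V_i=T_i<\alpha n$, contrary to CEF.

So spare agents receive at most $n+1$ per period, and at most $\eps pn$ in total.

\paragraph{Some $\pi$ is never stuck.} A live class $i$ is always covered by its partner. Indeed, its $s$-th removed agent likes all items that supplied the first $s$ units of $T_{\pi(i)}$, and it can take the $s$-th unit.

When the construction is stuck, at least $\eps p/2$ live classes have never been sinks. Each class covers fewer than $d$ of them, not counting itself. So at least $\eps p/4$ of them are covered by at most $8d/\eps$ other classes. At least $q=\lceil\eps p/8\rceil$ of these lie on one side.

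The run depends on $\pi$ only through the lists of values read at milestones. There are at most $(n+2)^{2pn}$ collections of such lists. A collection that ends stuck is consistent with at most $(8d/\eps)^q(p-q)!$ choices of $\pi$. The fraction of stuck choices is therefore at most
\[
(n+2)^{2pn}(8d/\eps)^q/q!\,,
\]
which tends to zero as $p\to\infty$. Fix a $\pi$ that is never stuck.

\paragraph{Loads of a finished pair.} Let $i,j$ be partners that are no longer live. Fix $x\in[0,1]$, and let $F_i$ be the sum of $\min\{t_a,x\}$ over the core agents of $i$. Define $F_j$ likewise. Interpolate loads linearly during each item.

The average load of $R_i$ grows by $dT_i/|R_i|$ and does not fall at removals. If this average is at least $x$ at a moment when $T_i=T$, then $F_i\le T$.

Let $T_j[y]$ be the value of $T_j$ when $T_i$ first equals $y>0$. Mass received at $T_i=y+2$ comes after milestone number $\lceil y\rceil$. At that time $|R_i|\le n+1-T_j[y]$. With $A_i=(F_i-2)^+$, it follows that
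\[
\int_0^{A_i}\frac{dy}{n+1-T_j[y]}\le x ,
\]
and symmetrically for $j$. Consider the nonincreasing functions of time
\[
a=1-\frac{\min\{T_i,A_i\}}{n+1},\qquad b=1-\frac{\min\{T_j,A_j\}}{n+1}.
\]
They satisfy $\int-da/b\le x$ and $\int-db/a\le x$.

Let $a_1,b_1$ be their final values, with arithmetic mean $m$ and geometric mean $h$. Put $\Phi=b_1a^2+a_1b^2$, so that $\Phi\ge2hab$. Then
\begin{equation}\label{eq:pair}
2mx\ge\int\Big(-\frac{b_1\,da}b-\frac{a_1\,db}a\Big)=\int\frac{-d\Phi}{2ab}\ge h\int\frac{-d\Phi}{\Phi}=2h\ln\frac1h .
\end{equation}

\paragraph{Conclusion.} If $\Lambda$ items arrive, the welfare is at most $3pn$ while $\opt=\Lambda$. The welfare ratio is then at most $\eps$.

Suppose that $\alpha>1-1/e$. For $x=1$ we have $a_1,b_1=1-\alpha+O(1/n)$, which contradicts \eqref{eq:pair} for large $n$. So no pair finishes, at least $p$ classes stay live, and $\Lambda$ items arrive.

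Now suppose that $\alpha\le1-1/e$ and that fewer than $\Lambda$ items arrive. Then at least $(1-\eps)p$ pairs finish. For each of them, $1/e\le h\le m\le1$, so $h\ln(1/h)\ge m\ln(1/m)$. Thus \eqref{eq:pair} gives $m\ge e^{-x}$, and
\[
F_i+F_j\le2n(1-e^{-x})+6 .
\]
Since $T_i+T_j\ge2\alpha n-2$, the core agents of the pair satisfy $\sum(t_a-x)^+\ge2nG(x)-8$.

The total welfare is at most $2p(\tau+1)+\eps pn$. For $n\ge4/\eps$, Lemma~\ref{lem:close} applies to the set of all core agents, with $2\eps$ in place of $\eps$. Letting $\eps\to0$ proves both claims. \qed

\end{document}
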